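\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title{Symmetries of $q$-real numbers from an orbit closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Jouteur's theorem that the $q$-deformation of real numbers is compatible with an action of $\PGL_2(\ZZ)$. The graph of the deformation of the rationals is one orbit of the modular group, and the theorem follows by taking its closure. The only limit to compute is the sum of the geometric series. We also reprove Jouteur's theorem that the traces in determinant $-1$ are palindromic and positive, by a recursion with no subtraction. No earlier result on $q$-numbers is assumed.
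\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Morier-Genoud and Ovsienko attached to each real number $x$ a Laurent series $[x]_q$, first for rational $x$ \cite{MGO} and then for irrational $x$ \cite{MGOr}. Their construction is governed by the modular group. It has since been studied through matrices and their traces \cite{LM,RY}, homological algebra \cite{BBL}, analysis \cite{Et} and hyperbolic geometry \cite{JPT}.

Jouteur \cite{J} discovered that matrices of determinant $-1$ are symmetries too. For instance, for irrational $x$,
\[
[-x]_q=\frac{-[x]_q+1-q^{-1}}{(q-1)[x]_q+1}.
\]
The four theorems below are due to Jouteur. Our purpose is to simplify the proofs of the main one, Theorem~\ref{thm:main}, and of the trace theorem, Theorem~\ref{thm:trace}.

\subsection{The $q$-deformed numbers}

We write $G=\PSL_2(\ZZ)$ and
\[
T=\mat1101,\qquad S=\mat0{-1}10,\qquad
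T_q=\mat q101,\qquad S_q=\mat0{-q^{-1}}10 .
\]
Replacing $T,S$ by $T_q,S_q$ gives a projective representation $A\mapsto A_q$ of $G$, as we check again in Section~\ref{subsec:group}. Let $K=\QQ((q))$, with the $q$-adic topology. The line $\PP^1(K)$ is metrizable, and fractional-linear maps are homeomorphisms of it.

\begin{defi}[\cite{MGO,MGOr,BBL}]\label{def:numbers}
For $x=A\cdot\infty\in\PP^1(\QQ)$ with $A\in G$, the right and left deformations of $x$ are
\[
[x]^\sharp=A_q\cdot\infty,\qquad [x]^\flat=A_q\cdot\frac1{1-q}.
\]
For irrational $x$, the series $[x]_q$ is the common limit of the sequences $[x_n]^\sharp$, where $x_n\in\QQ$ and $x_n\to x$.
\end{defi}

The choice of $A$ does not matter, since $T$ generates the stabilizer of $\infty$ in $G$ and $T_q$ fixes both $\infty$ and $1/(1-q)$. The existence of the common limit is due to \cite{MGOr}; Appendix~\ref{app} gives a short proof. For an integer $n\ge0$ we have $[n]^\sharp=T_q^nS_q\cdot\infty=1+q+\dots+q^{n-1}$.

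\subsection{Symmetries of determinant $-1$}

Put $t=q^2-q+1$ and $\Lambda=\ZZ[q^{\pm1},t^{-1}]\subset K$. In $\PGL_2(\Lambda)$, matrices are taken up to the units $\pm q^it^j$ of $\Lambda$. Following \cite{J}, let
\[
N=\mat{-1}001,\qquad N_q=\mat{-1}{1-q^{-1}}{q-1}{1},\qquad \det N_q=-q^{-1}t .
\]

\begin{thm}[{\cite[Theorem 1.4]{J}}]\label{thm:group}
The assignment $T,S,N\mapsto T_q,S_q,N_q$ extends to an isomorphism $M\mapsto M_q$ from $\PGL_2(\ZZ)$ onto the subgroup $\langle T_q,S_q,N_q\rangle$ of $\PGL_2(\Lambda)$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.5]{J}}]\label{thm:main}
Suppose that $M\in\PGL_2(\ZZ)$ has determinant $-1$. Then
\begin{align}
M_q\cdot[x]^\sharp=[M\cdot x]^\flat,\quad M_q\cdot[x]^\flat&=[M\cdot x]^\sharp
&&\text{for } x\in\PP^1(\QQ),\label{eq:rat}\\
M_q\cdot[x]_q&=[M\cdot x]_q &&\text{for } x\in\RR\setminus\QQ.\label{eq:irr}
\end{align}
\end{thm}

These are proved in Sections~\ref{subsec:group} and~\ref{subsec:main}. The algebraic part, Theorem~\ref{thm:group} and \eqref{eq:rat}, is already short in \cite{J}. We follow the same lines there, except that a commutator identity replaces the check of the relations.

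The simplification concerns \eqref{eq:irr}. In \cite[Section 4.1]{J} one first shows that $[x_n]^\sharp-[x_n]^\flat\to0$. This uses the convergents of $x$, a formula for $[x_n]^\flat$ in terms of two consecutive deformed convergents, their determinant identity, and a valuation estimate. We need none of these steps. Instead we borrow the classical argument that the normalizer of a Kleinian group preserves its limit set. Its only input is
\[
1+q+\dots+q^{n-1}\longrightarrow\frac1{1-q},
\]
the simplest of the one-sided limits found in \cite{MGOr,BBL}.

\begin{thm}[{\cite[Section 2.3]{J}}]\label{thm:trace}
Suppose that $M\in\GL_2(\ZZ)$ has determinant $-1$. If $\Tr M=0$, then $\Tr M_q=0$. Otherwise, up to a factor $\pm q^it^j$,
\[
\Tr M_q=c_0+c_1q+\dots+c_mq^m\quad\text{with integers } c_k=c_{m-k}\geq1 .
\]
\end{thm}

The proof in \cite{J} gives nonnegative coefficients. It relies on a normal form for negative continued fractions, three identities from \cite{LM}, the positivity of left $q$-rationals, and an induction with several cases. In Section~\ref{subsec:trace} we divide the trace by $t$. The quotient obeys a one-step recursion, which shows that every coefficient is strictly positive.

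\subsection{Symmetries inverting $q$}

A bar over a rational function or a matrix denotes the substitution $q\mapsto q^{-1}$. The following operator on $\PP^1(\QQ(q))$ comes from \cite{Th,J}:
\[
\iota(f)=I_q\cdot\overline f,\qquad I_q=\mat1{q-1}{1-q}q,\qquad \det I_q=t .
\]

\begin{thm}[{\cite[Theorems 1.6 and 1.7]{J}}]\label{thm:twist}
The rules $(M,1)\mapsto M_q$ and $(M,-1)\mapsto M_q\circ\iota$ define a faithful action of $\PGL_2(\ZZ)\times\{\pm1\}$ on $\PP^1(\QQ(q))$. For $x\in\PP^1(\QQ)$, the operator $M_q\circ\iota$ sends the pair $([x]^\sharp,[x]^\flat)$ to
\[
([M\cdot x]^\flat,[M\cdot x]^\sharp)\ \text{ if }\det M=1,\qquad
([M\cdot x]^\sharp,[M\cdot x]^\flat)\ \text{ if }\det M=-1 .
\]
\end{thm}

We include the proof in Section~\ref{sec:twist} for completeness. It is essentially that of \cite{J}.

\section{The deformed action of $\PGL_2(\ZZ)$}

\subsection{The matrix $N_q$ as a commutator}\label{subsec:group}

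We use the classical presentation \cite[Section 7.2]{CM}
\[
\PGL_2(\ZZ)=\langle T,S,N\mid (TS)^3=S^2=N^2=(NT)^2=(NS)^2=1\rangle .
\]
The use of $AB-BA$ as an involution that inverts both $A$ and $B$ goes back to J{\o}rgensen \cite{Jo}.

\begin{proof}[Proof of Theorem~\ref{thm:group}]
We have
\begin{equation}\label{eq:lie}
T_qS_q=\mat1{-1}10=TS,\qquad S_qT_q=\mat0{-q^{-1}}q1,\qquad N_q=S_qT_q-T_qS_q .
\end{equation}
By the first identity, $(T_qS_q)^3$ is scalar. By the last one and the cyclicity of the trace, $N_q$, $N_qT_q$ and $N_qS_q$ have trace zero, and so does $S_q$. A $2\times2$ matrix of trace zero has scalar square, so all five relations hold. Setting $q=1$ is a left inverse of the resulting homomorphism, which is therefore injective.
\end{proof}

\subsection{From rational to real numbers}\label{subsec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The group $\PGL_2(\ZZ)$ acts on $\PP^1(\RR)\times\PP^1(K)$ by the homeomorphisms $A(x,f)=(A\cdot x,A_q\cdot f)$. By Definition~\ref{def:numbers}, the graphs of $x\mapsto[x]^\sharp$ and $x\mapsto[x]^\flat$ over $\PP^1(\QQ)$ are the orbits
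\[
\Gamma^\sharp=Gp^\sharp,\qquad \Gamma^\flat=Gp^\flat,\qquad\text{where}\quad
p^\sharp=(\infty,\infty),\quad p^\flat=\Big(\infty,\frac1{1-q}\Big).
\]
The first column of $N_q$ shows that $Np^\sharp=p^\flat$. Since $MG=GN$, we get $M\Gamma^\sharp=\Gamma^\flat$. The same holds for $M^{-1}$, so $M\Gamma^\flat=\Gamma^\sharp$. This is \eqref{eq:rat}.

Let $C$ be the closure of $\Gamma^\sharp$. It is $G$-invariant, and it contains
\[
\lim_{n\to\infty}\,(n,\ 1+q+\dots+q^{n-1})=p^\flat .
\]
Hence it contains $\Gamma^\flat=M\Gamma^\sharp$, and $MC\subset C$ by continuity. By Definition~\ref{def:numbers}, $C$ has exactly one point above each irrational $y$, namely $(y,[y]_q)$. For irrational $x$, the point $M(x,[x]_q)$ lies in $C$ above $M\cdot x$, so it equals $(M\cdot x,[M\cdot x]_q)$. This is \eqref{eq:irr}.
\end{proof}

\begin{rem}
The last step also gives \eqref{eq:irr} for $M\in G$. The convergence statement on which the proof in \cite{J} rests is now a consequence: if rationals $x_n$ tend to an irrational $x$, then
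\[
[x_n]^\flat=N_q\cdot[-x_n]^\sharp\longrightarrow N_q\cdot[-x]_q=[x]_q .
\]
The set $C$ plays the role of the line with doubled rationals that appears in \cite{BBL} and \cite[Section 8]{Et}, but we did not have to describe it.
\end{rem}

\subsection{Traces in determinant $-1$}\label{subsec:trace}

Let $L=TST=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ and $J=NS=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. We represent their deformations by the matrices
\[
L_q=T_qS_qT_q=\mat q0q1,\qquad J_q=qN_qS_q=\mat{q-1}1q{1-q}.
\]
A \emph{word} $W$ is a product of letters $T$ and $L$, possibly empty, and $W_q$ is the corresponding product of the matrices $T_q$ and $L_q$. The first lemma is classical reduction theory.

\begin{lemma}\label{lem:reduce}
A matrix $M\in\GL_2(\ZZ)$ with determinant $-1$ and positive trace is conjugate in $\GL_2(\ZZ)$ to $WJ$, for some nonempty word $W$.
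\end{lemma}

\begin{proof}
Replace $M$ by a conjugate $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $|a-d|$ minimal. Here $bc=ad+1\ne0$, since $ad=-1$ would force the trace to vanish. Conjugation by $T^{\pm1}$ or $L^{\pm1}$ changes $a-d$ by $\pm2c$ or $\pm2b$, so $|a-d|\le\min(|b|,|c|)$. If $ad<0$, this gives the contradiction $(a-d)^2\le|bc|<|ad|<(a-d)^2$. Hence $a,d\ge0$ and $bc>0$. Conjugating by $N$ if needed, we may assume $b,c>0$.

Now $MJ\in\SL_2(\ZZ)$ has nonnegative entries. In any such matrix other than $\Id$, one row dominates the other. Subtracting rows repeatedly shows that $MJ$ is a word. It is nonempty because $\Tr J=0$.
\end{proof}

Palindromicity will come from the commutation rule for $I_q$ in \cite[Section 3.1]{J}, with the scalars retained. Related arguments are Squier's unitarity of the Burau representation \cite{Sq} and the transposes used by Ren and Yanagawa \cite{RY} in determinant $1$.

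\begin{lemma}\label{lem:theta}
The ring automorphism $\theta(X)=I_q\overline XI_q^{-1}$ of the $2\times2$ matrices over $\Lambda$ satisfies
\[
\theta(S_q)=qS_q,\qquad\theta(N_q)=N_q,\qquad \theta(X)=q^{-1}X\ \text{ for } X\in\{T_q,L_q,J_q\}.
\]
\end{lemma}

\begin{proof}
For $T_q$ and $S_q$ we compute
\[
qI_q\overline{T_q}=\mat1{q^2}{1-q}q=T_qI_q,\qquad
I_q\overline{S_q}=\mat{q-1}{-q}q{q^2-q}=qS_qI_q .
\]
The other cases follow from \eqref{eq:lie} and the definitions of $L_q$ and $J_q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
If $\Tr M=0$, then $M$ has order two in $\PGL_2(\ZZ)$. So $M_q$ is not scalar but has scalar square, and $\Tr M_q=0$ by the Cayley--Hamilton theorem.

Otherwise we apply Lemma~\ref{lem:reduce} to $\pm M$. By Theorem~\ref{thm:group}, $\Tr M_q$ is a unit multiple of
\[
P_W=t^{-1}\Tr(W_qJ_q)
\]
for some nonempty word $W$. We study $P_W$ for an arbitrary word $W$ of length $n$.

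\smallskip
\noindent\emph{Positivity.} We have
\[
T_qJ_q=J_q+t\mat1000,\qquad L_qJ_q=qJ_q+t\mat0001 .
\]
Multiply on the left by $W_q=\left(\begin{smallmatrix}\alpha&\beta\\\gamma&\delta\end{smallmatrix}\right)$ and take traces:
\begin{equation}\label{eq:rec}
P_{WT}=P_W+\alpha,\qquad P_{WL}=qP_W+\delta,\qquad P_\emptyset=0 .
\end{equation}
The polynomials $\alpha$ and $\delta$ have nonnegative integer coefficients and degree at most $n$. Both $T_q$ and $L_q$ have diagonal $(q,1)$, so $q^n$ occurs in $\alpha$ and $1$ occurs in $\delta$. By induction, $P_W=c_0+\dots+c_{n-1}q^{n-1}$ with all $c_k$ positive integers.

\smallskip
\noindent\emph{Palindromicity.} Lemma~\ref{lem:theta} gives $\theta(W_qJ_q)=q^{-n-1}W_qJ_q$. Taking traces and using $\overline t=q^{-2}t$, we get $\overline{P_W}=q^{1-n}P_W$, that is, $c_k=c_{n-1-k}$.
\end{proof}

\begin{ex}
The matrix $\left(\begin{smallmatrix}-7&3\\5&-2\end{smallmatrix}\right)$ is conjugate to $-TL^2T^2J$. For $W=TL^2T^2$, the recursion \eqref{eq:rec} gives $P_W=1+2q+3q^2+2q^3+q^4$. Thus
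\[
tP_W=1+q+2q^2+q^3+2q^4+q^5+q^6,
\]
which agrees up to sign with the trace computed in \cite[Section 2.3]{J}.
\end{ex}

\begin{rem}
For $n\ge2$, the undivided trace $tP_W$ also has nonnegative coefficients. Indeed, $J_qT_q=L_qJ_q$ and $J_q^2=t\Id$, so conjugation by $J_q$ exchanges the two letters, and we may assume that $W$ begins with $T$. The entries of
\[
B=T_qJ_qT_q=\mat{q^3}{1+q^2}{q^2}1
\]
have nonnegative coefficients. If $W=T^n$, then $tP_W=\Tr(T_q^{n-2}B)$. Otherwise $W=UTLV$ and $W_qJ_q=U_qBV'_q$, where $V'$ is $V$ with the letters exchanged.
\end{rem}

\section{The twisted action}\label{sec:twist}

\begin{proof}[Proof of Theorem~\ref{thm:twist}]
Since $\iota(X\cdot f)=\theta(X)\cdot\iota(f)$, Lemma~\ref{lem:theta} shows that $\iota$ commutes with every $M_q$. It is an involution because $I_q\overline{I_q}=q^{-1}t\Id$. It is not fractional-linear, because $f\mapsto\overline f$ fixes $0,1,\infty$ without being the identity. Together with Theorem~\ref{thm:group}, this gives a faithful action.

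Finally $\iota(\infty)=1/(1-q)$. Applying $A_q$ for $A\in G$ gives $\iota([x]^\sharp)=[x]^\flat$, and hence $\iota([x]^\flat)=[x]^\sharp$. The stated formulas follow from Definition~\ref{def:numbers} when $\det M=1$, and from \eqref{eq:rat} when $\det M=-1$.
\end{proof}

\appendix
\section{Existence of the limit in Definition~\ref{def:numbers}}\label{app}

The following result of \cite{MGOr} is what gives a meaning to \eqref{eq:irr}. We prove it with the usual Stern--Brocot intervals, using only the action of $G$. A similar $q$-adic coding, by negative continued fractions, is used in \cite[Section 8]{Et}.

\begin{prop}
For each irrational $x$ there is a Laurent series with integer coefficients to which $[x_n]^\sharp$ converges whenever $x_n\in\QQ$ and $x_n\to x$.
\end{prop}

\begin{proof}
Since $[r+1]^\sharp=q[r]^\sharp+1$ for $r\in\QQ$, we may assume $x>0$. The maps
\[
T_q\cdot f=1+qf,\qquad L_q\cdot f=1-(1+qf)^{-1}
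\]
preserve $O=\ZZ[[q]]$, and turn a congruence modulo $q^k$ into one modulo $q^{k+1}$. So for a word $W$ of length $k$, all elements of $W_q\cdot O$ agree modulo $q^k$.

Let $H=[0,\infty)$. By Euclid's algorithm, each rational $r\in H$ equals $V\cdot0$ for some word $V$, so $[r]^\sharp=V_q\cdot0\in O$. Hence $[r]^\sharp\in W_q\cdot O$ for every rational $r\in W\cdot H$.

Since $H=L\cdot H\cup T\cdot H$, for each $k$ there is a word $W$ of length $k$ with $x\in W\cdot H$. The endpoints of this interval are in $\PP^1(\QQ)$, so $x$ is interior to it. Thus $[r]^\sharp$ is constant modulo $q^k$ for rational $r$ near $x$. As $O$ is complete, the result follows.
\end{proof}

\end{document}
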